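\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\ep{\varepsilon}
\def\ee{\mathbf e}
\def\CC{\mathcal C}
\def\Sph{\mathcal S}
\def\dist{\operatorname{dist}}
\def\Rot{\operatorname{Rot}}
\def\id{\operatorname{id}}
\def\sgn{\operatorname{sgn}}
\def\Step#1{\smallskip\noindent{\bf Step #1:}}

\title[Weak limit of diffeomorphisms which is not a strong limit]{Weak limit of diffeomorphisms in $W^{1,p}$ which is not a strong limit of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge5$. We construct smooth diffeomorphisms of the unit ball of $\rn$, equal to the identity near the boundary, which converge weakly in $W^{1,p}$ for every $p<\infty$, and whose limit is not a strong $W^{1,p}$ limit of homeomorphisms for any $p>n-2$. Thus the planar theorem of Iwaniec and Onninen fails in high dimensions even for $p>n$. For $n=4$ we give an example for $2<p<3$.

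The obstruction is an oscillation of the gradients, forced by the fundamental group of the complement of two $(n-2)$-spheres.
\end{abstract}

\maketitle

\section{Introduction}

A deformation of an elastic body $\Omega\subset\rn$ is modelled by a Sobolev mapping $f\colon\Omega\to\rn$. Since matter cannot penetrate itself, one would like $f$ to be a homeomorphism (see Ball \cite{Ball}). However, a minimizing sequence of homeomorphisms converges only weakly, and its limit need not be injective. One therefore minimizes over the class of weak limits of homeomorphisms, as in \cite{DHMo,CDH}. It is then important to know whether each weak limit is also a \emph{strong} limit of homeomorphisms. If it is not, the enlarged problem may have a lower energy than homeomorphisms can approach.

In the plane the two classes coincide. This was proved by Iwaniec and Onninen \cite{IO2} for $p\ge2$ and by De Philippis and Pratelli \cite{DPP} for $1\le p<2$. Moreover, monotone planar $W^{1,p}$ mappings are strong limits of diffeomorphisms \cite{IO}.

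Dole\v zalov\'a, Hencl and Mal\'y \cite[Theorem 1.3]{DHM} showed that the classes differ for $n=3$ and $p=2$. Building on an example of Conti and De Lellis \cite{CDL}, they found a weak limit which violates the (INV) condition, whereas strong limits satisfy it (see also \cite{BHZ}). Their example relies on concentration of energy at the critical exponent $p=n-1$, and they point out the difficulty of reaching any other exponent. The question is posed again, for homeomorphisms and for diffeomorphisms, in Hencl's survey \cite[Open problems 7 and 8]{H}. The recent solution of the three-dimensional Ball--Evans problem \cite{O} concerns approximation of a given homeomorphism and does not address it.

There were reasons to expect a positive answer for large $p$. For $p>n-1$ the (INV) condition of M\"uller and Spector passes to weak limits \cite[Lemma 3.3]{MS}, and for $p>n$ weak limits are uniform limits. Also, for maps between compact manifolds the weak and strong limits of smooth maps can differ only for integer $p$ (Bethuel \cite{Be}). Our main result shows that the answer is negative for a whole half-line of exponents. We write $B$ for the open unit ball of $\rn$.

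\begin{thm}\label{main}
Let $n\ge5$. There are $C^\infty$ diffeomorphisms $f_j$ of $B$ onto $B$, equal to the identity near $\partial B$, and a mapping $f$ such that
$$
f_j\to f\quad\text{uniformly and weakly in }W^{1,p}(B,\rn)\text{ for every }p<\infty,
$$
but for no $p>n-2$ is $f$ a strong $W^{1,p}$ limit of homeomorphisms $g_k\colon B\to\rn$.
\end{thm}

Nothing is assumed about the images or the boundary values of $g_k$. The mapping $f$ is continuous and monotone, and it satisfies (INV) and the Lusin $(N)$ condition. Hence none of these properties characterizes strong limits. In dimension four the method gives an interval of non-integer exponents.

\begin{thm}\label{four}
Let $n=4$. There are bilipschitz homeomorphisms $f_j$ of $B$ onto $B$, equal to the identity near $\partial B$, which converge weakly in $W^{1,p}$ for every $p<3$ to a mapping $f$ that is not a strong $W^{1,p}$ limit of homeomorphisms $g_k\colon B\to\er^4$ for any $p\in(2,3)$.
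\end{thm}

As a consequence, passing to the class of weak limits can lower the infimum of a strictly convex functional. A gap of this type for the neo-Hookean energy at the critical exponent was found in \cite{BHMR}.

\begin{cor}\label{gap}
Let $n$, $p$ and $f$ be as in Theorem \ref{main} with $p>n-2$, or as in Theorem \ref{four} with $2<p<3$. If $\Lambda$ is large, then $\mathcal F(g)=\int_B(|Dg|^p+\Lambda|g-f|^p)\,dx$ satisfies
$$
\mathcal F(f)<\inf\{\mathcal F(g):\ g\in W^{1,p}(B,\rn)\text{ is a homeomorphism}\}.
$$
\end{cor}

Our limit collapses two thick tubes onto two sheets of codimension two. A family of parallel discs, of positive measure, meets each sheet only once. The boundaries of these discs represent an element of a free group which is not a product of two meridians. Therefore every nearby homeomorphism must fold the sheets. The folds can be made so fine that they vanish in the weak limit, but their area does not tend to zero.

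Several ingredients have predecessors. Counting intersections with spanning discs in order to get analytic lower bounds goes back to Freedman and Skora \cite{FS} and Semmes \cite{Se}. The limiting sheets resemble Bing's curve that pierces no disc \cite{Bi}. Shrinking by a screw motion is a classical device of decomposition theory \cite{AC}, and Lemma \ref{cantor} is a smooth variant of Ponomarev's construction (see \cite[Theorem 4.10]{HK}).

Our limits have $J_f=0$ on a set of positive measure, so we make no claim about limits with $J_f>0$ a.e. We also do not treat $n=3$, the exponents $p\ge3$ for $n=4$, or $p\le n-2$.

\section{Preliminaries}

\subsection{Notation}
Throughout, $n\ge4$ and $m=n-2$. We write points of $\rn$ as
$$
x=(y,\zeta),\qquad y=(z,\xi)\in\er^{m-2}\times\mathbb C,\qquad \zeta=(\zeta_1,\zeta_2)\in\er^2,
$$
and we put $v=(\xi,\zeta)\in\er^4$. The symbols $y',\xi',\zeta',v'$ refer in the same way to a point $x'$. The \emph{axis} is $Z=\{y:\xi=0\}\subset\er^m$, and $\Rot_t(z,\xi)=(z,e^{it}\xi)$. Further, $D_r$ is the closed planar disc of radius $r$ centered at $0$, and
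$$
\ee=(\tfrac12,0),\qquad \ell(t)=\log(e+1/t).
$$
Matrices carry the Euclidean norm. A homeomorphism of an open set into $\rn$ means a continuous injection; it is an open map by invariance of domain. The constants in $\lesssim$ and $\approx$ never depend on the index $j$ or on the point.

\subsection{Area formula}
Let $Q$ be a closed $m$-dimensional box, let $p>m$, and let $u\in W^{1,p}(Q,\er^m)$ be continuous. By Marcus and Mizel \cite{MM}, for every Borel set $E\subset Q$,
\begin{equation}\label{area}
\int_E|J_u|=\int_{\er^m}\#\bigl(E\cap u^{-1}(a)\bigr)\,da .
\end{equation}

\subsection{Bad loops}
The fundamental group of $\er^2\setminus\{\ee,-\ee\}$ is free on the positively oriented loops $\mathfrak a,\mathfrak b$ around $\ee$ and $-\ee$, based at $0$. Put
$$
w=\mathfrak a^4\mathfrak b^4(\mathfrak a\mathfrak b)^{-3}.
$$
A loop in $\er^2\setminus\{\ee,-\ee\}$ is \emph{bad} if it is freely homotopic to $w$ or to $w^{-1}$.

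\begin{lemma}\label{word}
Neither $w$ nor $w^{-1}$ is a product of two elements, each of which is conjugate to a power of $\mathfrak a$ or of $\mathfrak b$.
\end{lemma}

\begin{proof}
It suffices to consider $w$. Both its exponent sums equal $1$, so one factor would be conjugate to $\mathfrak a$ and the other to $\mathfrak b$. Map $\mathfrak a$ and $\mathfrak b$ to the permutations $(1234)$ and $(12)$. Then $\mathfrak a\mathfrak b$ goes to a $3$-cycle and $w$ to the identity. But a $4$-cycle times a transposition is never the identity.
\end{proof}

Fix a positive $1$-homogeneous function $\|v\|$, smooth on $\er^4\setminus\{0\}$, which depends only on $|\xi|$ and $|\zeta|$ and equals $|\xi|$ for $|\zeta|\le|\xi|$. Then $\Sigma=\{\|v\|=1\}$ is a smooth $3$-sphere. For $v\ne0$ put
$$
\Pi(v)=\frac{\zeta}{\max\{|\xi|,|\zeta|\}},
$$
and let $\Pi(x)=\Pi(v)$. Note that $\Pi(v)=\pm\ee$ exactly when $\zeta=\pm|\xi|\ee$.

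\begin{lemma}\label{pattern}
There are a smooth isotopy $\Xi_t$ of $\Sigma$ with $\Xi_0=\id$, a number $\omega_0<1$, and smooth $2\pi$-periodic functions $\kappa_\pm\colon\er\to\er$ and $\omega_\pm\colon\er\to D_{\omega_0}$ such that
$$
\Xi_1(e^{i\theta},\pm\ee)=\bigl(e^{i(\theta+\kappa_\pm(\theta))},\omega_\pm(\theta)\bigr),
$$
and such that $\Pi\circ\Xi_1^{-1}$ maps the circle $o=\Sigma\cap\{\xi=0\}$ to a bad loop.
\end{lemma}

\begin{proof}
Let $c_\pm(\theta)=(e^{i\theta},\pm\ee)$. Represent $w$ by a loop $\omega$ in the open unit disc and perturb $(1,\omega)$ to a smooth knot in $\Sigma\setminus(c_+\cup c_-)$. Changing a crossing of this knot with itself is a homotopy in the complement of $c_+\cup c_-$. After finitely many such changes we get an unknot $\gamma$ with $\Pi\circ\gamma$ homotopic to $w$.

Both exponent sums of $w$ are $1$, so $\gamma$ has the same linking number, $1$ or $-1$, with $c_+$ and with $c_-$. There is an ambient isotopy taking $\gamma$ onto $o$ with either orientation. We choose the orientation so that $\xi/|\xi|$ has degree $1$ on the images of both $c_\pm$. The set $\Sigma\setminus o$ is an open solid torus with core $\{\zeta=0\}$. Hence a further isotopy fixing $o$ moves these images into $\{|\zeta|<|\xi|\}$, where $|\xi|=1$.
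\end{proof}

\subsection{Folding along a gradient flow}

\begin{lemma}\label{fold}
Let $\chi$ be a smooth $\er/2\pi\mathbb Z$-valued function without critical points on an open subset of $\er^m$. Suppose that $Y=\nabla\chi/|\nabla\chi|^2$ has a complete flow $\varphi_t$ and that $|DY|\le C_0$. Then the derivative of $y\mapsto\varphi_{\kappa_\pm(\chi(y))}(y)$ is bounded by a constant depending only on $C_0$, $\kappa_\pm$ and $m$.
\end{lemma}

\begin{proof}
Since $Y\circ\varphi_t=D\varphi_t\,Y$, the derivative equals $D\varphi_t\,(I+\kappa_\pm'(\chi)\,Y\otimes\nabla\chi)$ with $t=\kappa_\pm(\chi)$. Now $|Y|\,|\nabla\chi|=1$, and $D\varphi_t$ is bounded by the Gronwall inequality.
\end{proof}

\subsection{Spreading the axis}
This is the only place where we need $n\ge5$.

\begin{lemma}\label{cantor}
Let $m\ge3$. There are $\alpha,\lambda\in(0,1)$, $M\ge1$, a compact set $\CC\subset Z\cap B(0,\frac14)$, and diffeomorphisms $\Phi_s$ of $\er^m$, depending smoothly on $s>0$, with the following properties.
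\begin{enumerate}[\rm(i)]
\item $\Phi_s(y)=y$ if $|y|\ge\frac14$ or $s\ge1$, and $\Phi_s$ does not depend on $s$ near each $s=\lambda^j$.
\item As $s\to0$, $\Phi_s$ converges uniformly to a homeomorphism $\Phi_0$ with $|\Phi_0(\CC)|>0$. Moreover, $\Phi_s(y)=\Phi_0(y)$ if $\dist(y,\CC)\ge s$.
\item With $\delta=\min\{1,\dist(y,\CC)+s\}$ we have
$$
|D\Phi_s|+|\partial_s\Phi_s|+\delta|D^2\Phi_s|\lesssim\ell(\delta)^M\delta^{\alpha-1},\qquad
|(D\Phi_s)^{-1}|\lesssim\ell(\delta)^M\delta^{1-\alpha}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dim Z\ge1$, for small $\lambda<\frac14$ every closed cube $Q$ centered at $0$ contains in its interior $2^m$ disjoint cubes $c_i+\lambda Q$ with $c_i\in Z$. Fix such $\lambda$, take $Q$ of diameter less than $\lambda$, and define $\alpha$ by $\lambda^\alpha=\frac12$. Let $q_i+\frac12Q$ be the $2^m$ dyadic subcubes of $Q$, and let $r_j=\frac12(1-(j+1)^{-2})$.

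For $j\ge1$ we construct an isotopy $\Theta^j_t$, $t\in[0,1]$, starting at the identity, compactly supported in the interior of $Q$ and stationary near $t=0,1$, with
$$
\Theta_1^j(c_i+\lambda y)=q_i+r_jy,\qquad y\in Q .
$$
First we use an isotopy independent of $j$ which takes $c_i+\lambda y$ to $q_i+y/4$: shrink the cubes, move them one after another, enlarge them, and apply the isotopy extension theorem. Then we work in each $q_i+\frac12Q$, identified with $[-1,1]^m$. Let $g$ be a diffeomorphism of $[-1,1]$, equal to the identity near $\pm1$, with $g(u)=4r_ju$ for $|u|\le\frac12$. Let $\eta\in C_c^\infty((-1,1),[0,1])$ equal $1$ on $[-2r_j,2r_j]$. For $l=1,\dots,m$ in turn, deform the coordinate $y_l$ linearly to
$$
y_l+(g(y_l)-y_l)\prod_{l'\ne l}\eta(y_{l'}).
$$
Since $1-2r_j=(j+1)^{-2}$, we can choose $g$ and $\eta$ so that $1/g'$ and their first two derivatives are bounded by a fixed power of $j+1$. Hence $D\Theta^j_t$, its inverse, $D^2\Theta_t^j$ and $\partial_t\Theta^j_t$ are $\lesssim j^M$ for some $M$.

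For $\mathbf i=(i_1,\dots,i_j)$ let $\sigma_{\mathbf i}$ be the composition of the maps $y\mapsto c_{i_l}+\lambda y$, and $\sigma'_{\mathbf i}$ the composition of the maps $y\mapsto q_{i_l}+r_ly$, with $l=1$ outermost. We call $\sigma_{\mathbf i}(Q)$ a cube of generation $j$, and we let $\CC$ be the Cantor set defined by these cubes. Put $\Phi_s=\id$ for $s\ge1$. For $s=\lambda^{j-1+t}$, $t\in[0,1]$, put
$$
\Phi_s=\sigma'_{\mathbf i}\circ\Theta_t^j\circ\sigma_{\mathbf i}^{-1}\quad\text{on each cube $\sigma_{\mathbf i}(Q)$ of generation }j-1,
$$
and $\Phi_s=\Phi_{\lambda^{j-1}}$ elsewhere. Then (i) holds.

For such $s$, all later changes occur in cubes of generation $j-1$. These meet $\CC$ and have diameter less than $\lambda^j\le s$. The ratio of $\sigma'_{\mathbf i}$ in generation $j$ is $r_1\cdots r_j\in[2^{-j-1},2^{-j}]$. Hence $\Phi_0$ is a homeomorphism and $|\Phi_0(\CC)|=2^{-m}|Q|$, which gives (ii).

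Given $y$ and $s$, let $j\ge1$ be maximal such that $s\le\lambda^{j-1}$ and $y$ lies in a cube of generation $j-1$. Then $\delta\approx\lambda^j$, so $2^{-j}\approx\delta^\alpha$ and $j\approx\ell(\delta)$. The displayed formula, with $t=1$ if $s<\lambda^j$, gives (iii). If there is no such $j$, then $\Phi_s$ is the identity near $y$ and $\delta\approx1$.
\end{proof}

\section{Obstruction to strong convergence}

Consider the boxes
$$
W_\pm=\{(y,\zeta_1):\ |y|_\infty\le2,\ \tfrac12\le\pm\zeta_1\le3\}\subset\er^{n-1}
$$
and the pair of unlinked $m$-spheres $S=(\partial W_+\cup\partial W_-)\times\{0\}$. The two faces of $S$ on which $\zeta=\pm\ee$, and their translates, are called \emph{bottom faces}. Put
$$
\Sph=\bigcup_{|\tau|\le1/10}(S+\tau),\qquad U=\{|y|_\infty<1,\ |\zeta|_\infty<2\}.
$$
A loop in $U\setminus S$ is called \emph{bad} if its $\zeta$-component is a bad loop.

\begin{thm}\label{obstruction}
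Let $p>n-2$, let $\Omega\supset[-4,4]^n$ be open, and let $\mu$ be a bad loop in $U\setminus S$. Let $f\in W^{1,p}(\Omega,\rn)$ be continuous near $\Sph\cup\mu$. Assume that there are $r>0$ and a compact set $A\subset\er^m$ with $|A|>0$ such that:
\begin{enumerate}[\rm(a)]
\item for $|\tau|\le\frac1{10}$ and $a\in A$, at most two points of $S+\tau$ are mapped by $f$ into $\{a\}\times D_r$;
\item there is an open set $V$ with $\overline V\cap f(\Sph)=\emptyset$ in which $f\circ\mu$ is homotopic to $\{a\}\times\partial D_r$ for every $a\in A$.
\end{enumerate}
Then $f$ is not a strong $W^{1,p}$ limit of homeomorphisms $g_k\colon\Omega\to\rn$.
\end{thm}

\begin{proof}
Assume that such $g_k$ exist.

\Step{1. Choosing a good translation}
We may assume that $\mu$ is polygonal and that $\sum_k\|g_k-f\|_{W^{1,p}}^p<\infty$. By the Fubini theorem, for a.e.\ small $\tau$ we have $g_k\to f$ in $W^{1,p}$ on each face of $S+\tau$ and on each edge of $\mu+\tau$. Since $p>m$, the convergence is uniform there. Fix a sufficiently small $\tau$ of this kind and write $S'=S+\tau$, $\mu'=\mu+\tau$. For large $k$, the set $g_k(S')$ misses $V$, and $g_k\circ\mu'$ is homotopic in $V$ to all the circles in (b).

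\Step{2. Finding a disc with at most two intersections}
Let $N_k(a)$ be the number of points of $S'$ that $g_k$ maps into $\{a\}\times D_r$. Let $J_k$ and $J$ be the Jacobians, along the faces of $S'$, of the $y$-components of $g_k$ and $f$. Then $J_k\to J$ in $L^1(S')$. The set $K=A\times D_r$ is compact and $g_k\to f$ uniformly on $S'$. Hence \eqref{area} and (a) give
$$
\limsup_{k\to\infty}\int_AN_k\le\limsup_{k\to\infty}\int_{S'\cap g_k^{-1}(K)}|J_k|\le\int_{S'\cap f^{-1}(K)}|J|\le2|A|.
$$
So we can fix a large $k$ and $a\in A$ with $N_k(a)\le2$.

\Step{3. Reading the word on this disc}
Let $\Gamma$ be the wedge of two circles labelled $\pm$. Each is a copy of $[-1,1]$ with both endpoints identified with the base point. Put
$$
d_\pm(y,\zeta_1)=\min\bigl\{\tfrac12,\dist((y,\zeta_1),\er^{n-1}\setminus W_\pm)\bigr\}.
$$
If $|\zeta_2|<d_\pm$, let $P(x)$ be the point $\zeta_2/d_\pm$ of the circle $\pm$. Otherwise let $P(x)$ be the base point. Then $P\colon\rn\setminus S\to\Gamma$ is continuous and constant outside $[-3,3]^n$. Near each of the two spheres it takes values in one circle only. On $U$ we have $d_\pm=\min\{\frac12,(\pm\zeta_1-\frac12)_+\}$. So there $P$ depends only on $\zeta$, and it takes $\mathfrak a,\mathfrak b$ to generators of the two circles. With this identification, $P\circ\mu$ represents $w^{\pm1}$.

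Define $P'=P(g_k^{-1}(\cdot)-\tau)$ on $g_k(\Omega\setminus S')$, and let $P'$ be the base point outside $g_k(\Omega)$. Since $g_k$ is open and $P$ is constant outside a compact set, $P'$ is continuous on $\rn\setminus g_k(S')$. By Step 1, it maps $\{a\}\times\partial D_r$ to a loop representing $w^{\pm1}$.

By Step 2, $P'$ is defined on $\{a\}\times D_r$ except for at most two interior points. It maps a small loop around each of them into one circle of $\Gamma$. Hence $w^{\pm1}$ is a product of two conjugates of powers of the generators. This contradicts Lemma \ref{word}.
\end{proof}

\section{Folding and collapsing}

\subsection{The folding diffeomorphism}

\begin{lemma}\label{model}
Let $\psi$ be smooth on $(0,\infty)$ and let $\chi(y)=\arg\xi+\psi(|\xi|)\in\er/2\pi\mathbb Z$. Let $X$ be a smooth vector field on $\er^m\setminus Z$, with flow $\varphi_t$, such that
\begin{equation}\label{field}
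X\cdot\nabla\chi=1,\qquad |X|\le C_0|\xi|,\qquad |DX|\le C_0 .
\end{equation}
There is $C_1\ge1$, depending only on $C_0$ and $n$, such that for each $\ep\in(0,\frac14)$ there is a smooth diffeomorphism $\Psi$ of $\rn$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\Psi(x)=x$ for $|x|\ge C_1$. If $\Psi(x)=x'$, then $|x'-x|\le C_1|v|$ and $|v|/C_1\le|v'|\le C_1|v|$.
\item For $v\neq0$, $\ |D\Psi(x)|\le C_1\bigl(1+\sup\{t|\psi'(t)|:\ |v|/C_1\le t\le C_1|v|\}\bigr)^3$.
\item If $|y|\le1$ and $|\xi|\ge C_1\ep$, then
$$
\Psi(y,\pm|\xi|\ee)=\bigl(y',|\xi'|\,\omega_\pm(\chi(y))\bigr),\qquad y'=\varphi_{\kappa_\pm(\chi(y))}(y).
$$
\item If $c\in Z$, $|c|\le1$ and $C_1\ep\le r\le1/C_1$, then $\Pi\circ\Psi^{-1}$ maps $\{c\}\times\partial D_r$ to a bad loop.
\end{enumerate}
\end{lemma}

\begin{proof}
The implicit constants in this proof depend only on $C_0$ and $n$. By \eqref{field} the flow is complete. In bounded time it changes $|\xi|$ by a bounded factor and moves a point by $\lesssim|\xi|$. So there is $L\ge1$ such that, for $C_1$ large, the trajectories used in (iii) stay in $\{|z|\le L,\ 2\ep\le|\xi|\le L\}$.

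Let $\eta(z,\rho)\in[0,1]$ be smooth, equal to $1$ for $|z|\le L$, $2\ep\le\rho\le L$, and supported in $\{|z|\le2L,\ \ep\le\rho\le2L\}$, with $|\nabla\eta|\lesssim1/\rho$. For $v\ne0$ define
$$
K(z,v)=\Bigl(z,\|v\|\,\Xi_{\eta(z,\|v\|)}\Bigl(\frac v{\|v\|}\Bigr)\Bigr),\qquad
T(y,\zeta)=\bigl(\Rot_{\psi(\|v\|)}y,\zeta\bigr).
$$
Both are diffeomorphisms preserving $z$ and $\|v\|$. Hence $T^{-1}KT$ is the identity where $\eta(z,\|v\|)=0$, and it extends smoothly to $\rn$.

Next let $\tilde\varphi_t$ be the flow of
$$
\tilde X=\eta(z,|\xi|)X+(1-\eta(z,|\xi|))(0,i\xi).
$$
This field satisfies \eqref{field} with a larger constant. Fix a smooth function $\kappa(\theta,\omega)$ on $\er/2\pi\mathbb Z\times\er^2$ with $\kappa(\theta,\pm\ee)=\kappa_\pm(\theta)$ and $\kappa=0$ for $|\omega|\ge1$. On $\{\xi\ne0\}$ use the coordinates $y$ and $\omega=\zeta/|\xi|$, and put
$$
E(y,\omega)=\bigl(\Rot_{-t}\tilde\varphi_t(y),\omega\bigr),\qquad t=\kappa(\chi(y),\omega).
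$$
Both $\tilde\varphi_t$ and $\Rot_t$ increase $\chi$ by $t$. So $E$ preserves $\chi$ and $\omega$, and hence also $t$. Therefore it has the smooth inverse $(y,\omega)\mapsto(\tilde\varphi_{-t}\Rot_ty,\omega)$. It is the identity if $|\zeta|\ge|\xi|$. It is also the identity if $\eta(z,|\xi|)=0$, because then $\tilde\varphi_t(y)=\Rot_ty$. Thus $E$ extends to a compactly supported diffeomorphism of $\rn$. We set
$$
\Psi=T^{-1}\circ K\circ T\circ E .
$$

Each factor satisfies the estimates in (i). For (ii), note that $|DK|\lesssim1$ and $|DT^{\pm1}|\lesssim1+\|v\|\,|\psi'(\|v\|)|$. On $\{|\zeta|\le|\xi|\}$ we have
$$
|\nabla t|\lesssim|\xi|^{-1}+|\psi'(|\xi|)|,\qquad|\partial_t(\Rot_{-t}\tilde\varphi_t)|\lesssim|\xi|,\qquad|D\tilde\varphi_t|\lesssim1 .
$$
So $|DE|\lesssim1+|\xi|\,|\psi'(|\xi|)|$ there, and (ii) follows.

For (iii), put $\theta=\chi(y)$ and $t=\kappa_\pm(\theta)$. The map $E$ sends $(y,\pm|\xi|\ee)$ to $(\Rot_{-t}y',\pm|\xi'|\ee)$, where $\chi$ still equals $\theta$. Then $T$ sends the $v$-component to $|\xi'|(e^{i\theta},\pm\ee)$, and $K$ sends it to $|\xi'|(e^{i(\theta+t)},\omega_\pm(\theta))$. Since $\chi(y')=\theta+t$, the map $T^{-1}$ gives the stated point.

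Finally, $T$ fixes the circle in (iv), $K^{-1}$ acts on it as a rescaled $\Xi_1^{-1}$, and $T$ and $E$ preserve $\Pi$. So (iv) follows from Lemma \ref{pattern}.
\end{proof}

\subsection{Collapsing two tubes}
Fix $q\ge2$. Let $h$ be an odd nondecreasing $C^1$ function with $h(t)=(t-1)_+^q$ on $[0,2]$ and $h(t)=t$ for $t\ge3$. Put
$$
\begin{gathered}
\nu_1=\sgn\zeta_1\cdot\max\bigl\{h(|\zeta_1|),\min\{|\zeta_1|^q,\tfrac12|\xi|,1\}\bigr\},\qquad\nu_2=h(\zeta_2),\\
s(\zeta)=|(h(\zeta_1),h(\zeta_2))| .
\end{gathered}
$$
Thus $s$ vanishes exactly on $[-1,1]^2$. The Lipschitz map $\nu=(\nu_1,\nu_2)$ satisfies
\begin{equation}\label{nu}
s\le|\nu|\le s+\tfrac12|\xi|,\qquad|\partial_y\nu|\lesssim1,\qquad|\partial_\zeta\nu|+|\nabla s|\lesssim\min\{1,|\xi|+s\}^{1-1/q},
\end{equation}
and
\begin{equation}\label{sheet}
\nu=\pm|\xi|\ee\quad\text{if }|\zeta|_\infty\le1,\ \pm\zeta_1>0\text{ and }|\xi|\le2|\zeta_1|^q .
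\end{equation}

Let $\eta\in C_c^\infty(\er^{n-1},[0,1])$ equal $1$ on $[-4,4]^{n-1}$. Let $R_i$ replace the coordinate $\zeta_i$ by $\eta\nu_i+(1-\eta)\zeta_i$, where $\eta$ is evaluated at the other $n-1$ coordinates. Put $R=R_1\circ R_2$. This Lipschitz map preserves $y$, the cube $[-4,4]^n$ and its complement, and it is the identity outside a ball. Moreover,
$$
R(y,\zeta)=(y,\nu)\quad\text{on }[-4,4]^n .
$$
Each $\nu_i$ is nondecreasing in $\zeta_i$. Replace it by $(1-t)\nu_i*\theta_t+t\zeta_i$, where $\theta_t$ is an even mollifier. We get smooth diffeomorphisms $R^t$, equal to the identity outside a fixed ball, such that
\begin{equation}\label{Rt}
R^t\to R\quad\text{uniformly and in }W^{1,p}\text{ for every }p<\infty,\text{ as }t\to0 .
\end{equation}

\begin{lemma}\label{position}
Let $\Psi$ be as in Lemma \ref{model}, let $0<r<4^{-q}/(7C_1^2)$, and let $c\in Z$, $|c|\le\frac14$.
\begin{enumerate}[\rm(i)]
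\item If $x\in S+\tau$, $|\tau|\le\frac1{10}$ and $|\Psi(R(x))-(c,0)|\le3r$, then $x$ lies on a bottom face, $|y|<1$ and $R(x)=(y,\pm|\xi|\ee)$.
\item If $C_1\ep\le r$, then there are bad loops $\mu$ in $U\setminus S$ with $R\circ\mu$ arbitrarily close to the loop $\Psi^{-1}(\{c\}\times\partial D_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{model}(i), $\Psi^{-1}$ maps $\overline B((c,0),3r)$ into $\overline B((c,0),6C_1^2r)$. Every $x$ with $|R(x)-(c,0)|\le7C_1^2r$ satisfies
\begin{equation}\label{small}
|y|<\tfrac12,\qquad|\xi|<4^{-q},\qquad|\zeta|_\infty<2 .
\end{equation}
A point of $S+\tau$ with these properties lies on a bottom face. There $|\zeta\mp\ee|\le\frac1{10}$, so \eqref{sheet} gives (i).

For (ii), let $\mu_1=\Psi^{-1}(\{c\}\times\partial D_r)$ and $\mu=(R^t)^{-1}\circ\mu_1$ with $t$ small. By \eqref{Rt}, $R\circ\mu$ is close to $\mu_1$. Hence \eqref{small} holds on $\mu$, and $\Pi\circ R\circ\mu$ is a bad loop by Lemma \ref{model}(iv).

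It remains to check that along $\mu$ the segment joining $\zeta$ to $\Pi=\Pi(\xi,\nu)$ misses $\pm\ee$. Suppose that it contains $\ee$; the other case is symmetric. We know that $\Pi\ne\ee$. Since $\zeta_2$ and $\nu_2$ never have opposite signs, we get $\zeta_2=0$ and so $\nu_2=0$. By \eqref{sheet} and \eqref{small}, $\nu_1=\frac12|\xi|$ at $\zeta_1=\frac12$. Hence $\zeta_1\ne\frac12$ on our point of $\mu$. By monotonicity of $\nu_1$, the numbers $\zeta_1$ and $\Pi_1$ lie strictly on the same side of $\frac12$. This is a contradiction.
\end{proof}

\section{Counterexample in dimension $n\ge5$}

\begin{proof}[Proof of Theorem \ref{main}]
All our mappings will be the identity outside a fixed large ball, which we rescale to $B$ at the end.

\Step{1. Geometrical explanation}
The map $\Psi\circ R$ sends two tubes onto two folded sheets which touch along the axis $Z$. In the limit $\ep\to0$, a small disc $\{c\}\times D_r$ with $c\in Z$ meets the sheets only at its center, while its boundary comes from a bad loop. This is what Theorem \ref{obstruction} requires, except that $Z$ has measure zero. We therefore conjugate by the maps $\Phi_s$, which spread a part of $Z$ over a set of positive measure.

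The conjugation multiplies derivatives by a power of the logarithm of the distance to the axis. This is harmless outside the tubes. Inside the tubes the factor would blow up on a set of positive measure. There we remove it by folding along the gradient of a rapidly spiralling phase, so that Lemma \ref{fold} applies.

\Step{2. Choice of the phase}
We use the notation of Lemma \ref{cantor}. For $j\ge1$ and $s\ge0$ put
$$
\Phi_s^j=\Phi_{\max\{s,\lambda^j\}},\qquad\Phi^j=\Phi^j_0 .
$$
The family $\Phi^j_s$ is smooth in $s$. It satisfies Lemma \ref{cantor}(iii) with
\begin{equation}\label{delta}
\delta=\min\bigl\{1,\dist(y,\CC)+\max\{s,\lambda^j\}\bigr\}.
\end{equation}
Choose $\psi$ with $\psi'(t)=-\ell(t)^{6M}/t$, and let $\chi=\arg\xi+\psi(|\xi|)$. Define
$$
\chi_j=\chi\circ(\Phi^j)^{-1},\qquad Y_j=\frac{\nabla\chi_j}{|\nabla\chi_j|^2},\qquad X_j=(D\Phi^j)^{-1}\,Y_j\circ\Phi^j .
$$
Then $X_j\cdot\nabla\chi=1$, and $\Phi^j$ conjugates the flows of $X_j$ and $Y_j$.

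Fix $y\notin Z$. Put $\beta=\ell(|\xi|)^M\ge1$ and $u=\delta^{\alpha-1}$, where $s=0$ in \eqref{delta}. We have $\delta\ge\min\{1,|\xi|\}$, and $\Phi^j$ is the identity for $|\xi|\ge\frac14$. Hence
$$
\begin{gathered}
|D\Phi^j|+|\xi|\,|D^2\Phi^j|\lesssim\beta u,\qquad|(D\Phi^j)^{-1}|\lesssim\beta/u,\\
|\nabla\chi|\approx\beta^6/|\xi|,\qquad|D^2\chi|\lesssim|\nabla\chi|/|\xi| .
\end{gathered}
$$
Differentiating $\chi=\chi_j\circ\Phi^j$ twice, we get at the point $\Phi^j(y)$
$$
|\nabla\chi|\lesssim\beta u|\nabla\chi_j|,\qquad
|D^2\chi_j|\lesssim\frac{\beta^2}{u^2}\bigl(|D^2\chi|+|\nabla\chi_j|\,|D^2\Phi^j|\bigr)\lesssim\frac{\beta^3|\nabla\chi_j|}{u|\xi|}.
$$
Therefore
\begin{equation}\label{Y}
|Y_j|\lesssim\beta^{-5}u|\xi|,\qquad|DY_j|\lesssim\frac{|D^2\chi_j|}{|\nabla\chi_j|^2}\lesssim\beta^{-2}\le1 .
\end{equation}
It follows that $|X_j|\lesssim\beta^{-4}|\xi|$ and
$$
|DX_j|\lesssim\frac\beta u\bigl(|DY_j|\,|D\Phi^j|+|D^2\Phi^j|\,|X_j|\bigr)\lesssim1 .
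$$
So $X_j$ satisfies \eqref{field} with $C_0$ independent of $j$.

\Step{3. Formal definitions}
Choose $\ep_j\in(0,\frac14)$ with $\ep_j\to0$ and $\ep_j\sup|J_{\Phi^j}|\le1$. Let $\Psi_j$ be given by Lemma \ref{model} for $\psi$, $X_j$ and $\ep_j$. Then
\begin{equation}\label{DPsi}
|D\Psi_j(x)|\lesssim\ell(|v|)^{18M}.
\end{equation}
Define $R$ with an exponent $q\ge\max\{2,1/\alpha\}$, and put
$$
\widehat\Phi_j(y,\zeta)=\bigl(\Phi^j_{|\zeta|}(y),\zeta\bigr),\qquad
\widetilde\Phi_j(y,\zeta)=\bigl(\Phi^j_{s(\zeta)}(y),\zeta\bigr).
$$
These are $C^1$ diffeomorphisms, equal to the identity outside $[-4,4]^n$. Our mapping is
$$
F_j=\widehat\Phi_j\circ\Psi_j\circ R\circ\widetilde\Phi_j^{-1}.
$$

\Step{4. Pointwise estimate of $DF_j$}
Since $\CC\subset Z$, Lemma \ref{model}(i) shows that $\Psi_j$ changes the distance to $\CC\times\{0\}$ by a bounded factor. The map $R$ preserves $\xi$ and the complement of $[-4,4]^n$. So outside this cube $D\widehat\Phi_j$ is evaluated only where it is bounded, and
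\begin{equation}\label{outside}
|DF_j|\lesssim\ell(|\xi|)^{18M}.
\end{equation}

Now consider a point $\widetilde\Phi_j(y,\zeta)$ of the cube. Let $s=s(\zeta)$, let $\delta$ be given by \eqref{delta}, and let $(y',\zeta')=\Psi_j(y,\nu)$. By \eqref{nu} and the choice of $q$,
$$
|\partial_\zeta\nu|+|\nabla s|\lesssim\delta^{1-\alpha}.
$$
Implicit differentiation and Lemma \ref{cantor}(iii) give
$$
|D(R\circ\widetilde\Phi_j^{-1})|\lesssim\ell(\delta)^{M}\delta^{1-\alpha}\bigl(1+\ell(\delta)^M\delta^{\alpha-1}|\nabla s|\bigr)+|\partial_\zeta\nu|\lesssim\ell(\delta)^{2M}\delta^{1-\alpha}.
$$
We have $|(\xi,\nu)|\approx|\xi|+s$ and $\delta\ge\min\{1,|\xi|+s\}$. So \eqref{DPsi} yields
\begin{equation}\label{inner}
|D(\Psi_j\circ R\circ\widetilde\Phi_j^{-1})|\lesssim\ell(|\xi|+s)^{20M}\delta^{1-\alpha}.
\end{equation}
Further,
$$
\dist(y',\CC)+|\zeta'|\approx\dist(y,\CC)+|\nu|\approx\dist(y,\CC)+s .
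$$
Hence $|D\widehat\Phi_j(y',\zeta')|\lesssim\ell(\delta)^M\delta^{\alpha-1}$. The powers of $\delta$ cancel, and
\begin{equation}\label{log}
|DF_j(\widetilde\Phi_j(y,\zeta))|\lesssim\ell(|\xi|+s(\zeta))^{21M}\quad\text{a.e.}
\end{equation}

\Step{5. Integrability of $|DF_j|^p$}
Let $p\ge n$; the constants in this step may depend on $p$. The bound \eqref{outside} is in $L^p_{\rm loc}$. We split the cube into five parts according to $(y,\zeta)$. Recall that $\widetilde\Phi_j$ preserves $\zeta$.

\emph{Part 1: $s(\zeta)>0$.} By \eqref{log}, $|DF_j|\lesssim\ell(s(\zeta))^{21M}$. This is in $L^p$, because $s(\zeta)\gtrsim\dist(\zeta,[-1,1]^2)^q$ on the cube.

In the remaining parts $|\zeta|_\infty\le1$, so $\widetilde\Phi_j(y,\zeta)=(\Phi^j(y),\zeta)$.

\emph{Part 2: $|\xi|\ge2|\zeta_1|^q$.} Here $|DF_j|\lesssim\ell(|\zeta_1|^q)^{21M}$, which is in $L^p$.

\emph{Part 3: $|y|\ge\frac14$.} Here $\Phi^j(y)=y$, and the bound $\ell(|\xi|)^{21M}$ is in $L^p$.

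\emph{Part 4: $|y|<\frac14$ and $|\xi|<C_1\ep_j$.} After a change of variables, the integral is
$$
\lesssim\sup|J_{\Phi^j}|\int_{\{|y|<1/4,\ |\xi|<C_1\ep_j\}}\ell(|\xi|)^{21Mp}\,dy\lesssim\ep_j\,\ell(\ep_j)^{21Mp}\lesssim1 .
$$

\emph{Part 5: $|y|<\frac14$ and $C_1\ep_j\le|\xi|<2|\zeta_1|^q$.} By \eqref{sheet}, Lemma \ref{model}(iii) applies. In particular $|\zeta'|\le|\xi'|\le\dist(y',\CC)$, so $\Phi^j_{|\zeta'|}(y')=\Phi^j(y')$ by Lemma \ref{cantor}(ii). Write $\tilde y=\Phi^j(y)$ and let $\varphi^j_t$ be the flow of $Y_j$. We obtain
$$
F_j(\tilde y,\zeta)=\bigl(\varphi^j_{\kappa_\pm(\chi_j(\tilde y))}(\tilde y),\ \zeta'\bigr).
$$
The first component has a uniformly bounded derivative, by \eqref{Y} and Lemma \ref{fold}. For the second we use \eqref{inner} and $|J_{\Phi^j}|\lesssim\ell(|\xi|)^{Mm}\delta^{(\alpha-1)m}$. This gives
$$
\int|D\zeta'|^p\lesssim\int_{\{|y|<1/4\}}\ell(|\xi|)^{21Mp}\,\delta^{(1-\alpha)(p-m)}\,dy\lesssim1 .
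$$

Thus $(F_j)$ is bounded in $W^{1,p}$ for every $p<\infty$.

\Step{6. Passing to the limit}
The maps $\widehat\Phi_j$ and $\widetilde\Phi_j$ converge uniformly to the homeomorphisms
$$
\widehat\Phi(y,\zeta)=(\Phi_{|\zeta|}(y),\zeta),\qquad\widetilde\Phi(y,\zeta)=(\Phi_{s(\zeta)}(y),\zeta),
$$
and hence their inverses converge uniformly too. By \eqref{DPsi} and the Morrey inequality, we may pass to a subsequence so that $\Psi_j\to\Psi$ uniformly. The limit $\Psi$ satisfies the estimates of Lemma \ref{model}(i). Then $F_j$ converge uniformly to
$$
f=\widehat\Phi\circ\Psi\circ R\circ\widetilde\Phi^{-1}.
$$

If we replace $R$ by $R^t$ in $F_j$, we get $C^1$ diffeomorphisms. By \eqref{Rt} they converge to $F_j$ in every $W^{1,p}$ as $t\to0$. After a slight mollification they are smooth diffeomorphisms. So there are smooth diffeomorphisms $f_j$, equal to the identity outside a fixed ball, with
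$$
\|f_j-F_j\|_{W^{1,j}}+\|f_j-F_j\|_\infty\le1/j .
$$
They converge to $f$ uniformly and weakly in every $W^{1,p}$.

\Step{7. Failure of strong approximation}
We verify (a) and (b) of Theorem \ref{obstruction}. The map $\widetilde\Phi$ preserves $\zeta$ and is the identity for $|y|\ge\frac14$. Hence it maps each $S+\tau$ onto itself, and it preserves the class of bad loops in $U\setminus S$. So it is enough to verify (a) and (b) for $\widehat\Phi\circ G$, where $G=\Psi\circ R$.

Fix $r$ as in Lemma \ref{position}. Let $x\in S+\tau$, $|\tau|\le\frac1{10}$, and suppose that $G(x)=(y',\zeta')$ lies within distance $2r$ of $\CC\times\{0\}$. Apply Lemma \ref{position}(i) and Lemma \ref{model}(i), (iii) to $\Psi_j$, and let $j\to\infty$. We find that
\begin{equation}\label{cone}
x\text{ lies on a bottom face},\qquad|\zeta'|\le\omega_0|\xi'|,\qquad\xi'=0\ \Rightarrow\ y'=y .
\end{equation}

Let $N=\{y:\dist(y,\CC)<r\}$. For $s\le r$ we have $\Phi_s=\Phi_0$ outside $N$, and hence
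\begin{equation}\label{N}
\Phi_s^{-1}(\Phi_0(\CC))\subset N .
\end{equation}
Suppose that $x\in S+\tau$ and $\widehat\Phi(G(x))\in\{a\}\times D_r$ with $a\in\Phi_0(\CC)$. By \eqref{N}, $G(x)\in N\times D_r$, so \eqref{cone} holds. Since $|\zeta'|\le\dist(y',\CC)$, we get $a=\Phi_{|\zeta'|}(y')=\Phi_0(y')$. Thus $y'\in\CC$, $\xi'=0$ and $y=\Phi_0^{-1}(a)$. There is only one such point on each bottom face. This proves (a) for every compact $A\subset\Phi_0(\CC)$.

By \eqref{N} and compactness, $\Phi_0(\CC)$ is covered by finitely many sets $\Phi_r(B(c,r))$ with $c\in\CC$. Choose $c$ so that
$$
A=\Phi_0(\CC)\cap\Phi_r(\overline B(c,r))
$$
has positive measure. On the compact set $\overline B(c,r)\times\partial D_r$ we have $|\xi|\le|\zeta|=r$, so by \eqref{cone} this set misses $G(\Sph)$. Its image under $\widehat\Phi$ is $\Phi_r(\overline B(c,r))\times\partial D_r$. This image contains the circles $\{a\}\times\partial D_r$, $a\in A$, and the circle $\widehat\Phi(\{c\}\times\partial D_r)$, and all of them are homotopic in it. Let $V$ be a small neighbourhood of the image.

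Lemma \ref{position}(ii), applied to $\Psi_j$ with $j$ large, gives a bad loop $\mu$ with $G\circ\mu$ as close as we wish to $\{c\}\times\partial D_r$. This proves (b). By Theorem \ref{obstruction}, $f$ is not a strong $W^{1,p}$ limit of homeomorphisms for any $p>n-2$.
\end{proof}

\section{Counterexample in dimension four}

\begin{proof}[Proof of Theorem \ref{four}]
Now $y=\xi$ and the axis is a point. We make the folds thin on a whole disc by letting the phase spiral faster and faster. The large derivative outside the tubes is then pushed into a small neighbourhood of a graph, which is cheap for $p<3$.

\Step{1. Choice of the phase}
Let $b\colon[0,\infty)\to[0,1]$ be smooth, with $b=0$ on $[0,1]$ and $b=1$ on $[2,\infty)$. For $\rho_0>0$ put $\beta_j(t)=j^{-1}+b(t/\rho_0)$, and choose $\psi_j$ with $\psi_j'(t)=-1/(t\beta_j(t))$. For $\chi_j=\arg\xi+\psi_j(|\xi|)$ we compute
$$
X_j:=\frac{\nabla\chi_j}{|\nabla\chi_j|^2}=\frac{i\beta_j^2-\beta_j}{1+\beta_j^2}\,\xi,\qquad\beta_j=\beta_j(|\xi|).
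$$
So \eqref{field} holds with $C_0$ independent of $j$ and $\rho_0$, and $X_j\to0$ uniformly on $D_{\rho_0}$. For $j\ge2$ let $\Psi_j$ be given by Lemma \ref{model} with $\ep_j=e^{-j}$.

Take $q=2$ and fix $r$ as in Lemma \ref{position}. Put $\rho=2C_1\rho_0$, and choose $\rho_0$ so small that $30C_1\rho<r$. By Lemma \ref{model}(ii), $|D\Psi_j|\lesssim j^3$ everywhere and $|D\Psi_j|\lesssim1$ on $\{|v|\ge\rho\}$.

\Step{2. Collapsing in the target}
Let $L(\xi,\zeta)=(\xi,\eta\zeta)$, where $\eta=\eta(\xi,|\zeta|)\in[0,1]$ is smooth and nondecreasing in $|\zeta|$. We require $\eta=0$ if $|\xi|\le1$ and $|\zeta|\le r/3$, and $\eta=1$ if $|\xi|\ge2$ or $|\zeta|\ge r/2$. Put $G_j=L\circ\Psi_j\circ R$. For $i=1,2$ let
$$
\begin{aligned}
\mathcal B_i&=\{|\xi|\le i\rho,\ |\zeta|_\infty\le1+i\sqrt\rho\},\\
\mathcal T_i&=\{|\xi|\le2\rho,\ |\zeta-\ee|_\infty\le i/8\text{ or }|\zeta+\ee|_\infty\le i/8\}.
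\end{aligned}
$$
By \eqref{nu}, $R$ maps the complement of $\mathcal B_1$ into $\{|v|\ge\rho\}$, and it maps $\mathcal B_2$ into $\{|v|\le10\rho\}$. Hence the $\zeta$-component of $G_j$ vanishes on $\mathcal B_2$. On $\mathcal T_2$ we use \eqref{sheet}, Lemma \ref{model}(iii) and Lemma \ref{fold}. Altogether, $|DG_j|\lesssim j^3$ a.e., and
\begin{equation}\label{good}
|DG_j|\lesssim1\quad\text{a.e.\ on }(\er^4\setminus\mathcal B_1)\cup\bigl(\mathcal T_2\cap\{|\xi|\ge C_1\ep_j\}\bigr).
\end{equation}

\Step{3. Pushing away from a graph}
The closure of $\mathcal B_2\setminus\mathcal T_1$ is $D_{2\rho}\times\Delta$, where $\Delta$ is a square with two square holes. The boundaries of the two unit squares centered at $\pm\ee$ form a graph, which cuts $\Delta$ into three annuli. Identify each annulus, by a bilipschitz map, with $S^1\times[0,1]$. Do this so that the second coordinate $d$ is $0$ on the graph and $1$ on $\partial\Delta$. Put $t=\max\{d,|\xi|/(2\rho)\}$. There is $t_0<1$ with $\{t\ge t_0\}\subset\mathcal T_2\cup(\mathcal B_2\setminus\mathcal B_1)$.

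Let $\sigma_j$ be the piecewise linear function with $\sigma_j(0)=0$, $\sigma_j(\ep_j)=t_0$ and $\sigma_j(1)=1$. On $D_{2\rho}\times\Delta$, let $H_j$ multiply $(\xi,d)$ by $\sigma_j(t)/t$ and keep the $S^1$-coordinate. Elsewhere let $H_j=\id$. For $d=0$ only $\xi$ is changed, so the three definitions agree. Thus $H_j$ is a bilipschitz homeomorphism, and $|DH_j|\lesssim1/\max\{t,\ep_j\}$ on $D_{2\rho}\times\Delta$.

Let $p<3$. The set $\{t\le u\}$ has measure $\approx u^3$, so $t^{-p}$ is integrable. A point of $D_{2\rho}\times\Delta$ is mapped outside the set in \eqref{good} only if $t\le\ep_j$ or $|\xi|\lesssim\ep_jt$. Therefore
$$
\int_{\mathcal B_2}|D(G_j\circ H_j)|^p\lesssim1+j^{3p}\bigl(\ep_j^{3-p}+\ep_j^2\bigr)\lesssim1,
$$
with constants depending on $p$.

Replace $L$ by $(1-u)L+u\id$ and $R$ by $R^u$, with $u>0$ small. We obtain bilipschitz homeomorphisms $f_j$, equal to the identity outside a fixed ball, with $\|f_j-G_j\circ H_j\|_{W^{1,3}}\to0$. A subsequence converges to some $f$ weakly in $W^{1,p}$ for all $p<3$.

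\Step{4. Failure of strong approximation}
The set $O=\mathcal T_1\cup(\er^4\setminus\mathcal B_2)$ is a neighbourhood of $\Sph$, and $H_j=\id$ on it. By \eqref{good} and the bound $|G_j|\lesssim|\xi|$ on $\mathcal T_2$, we may assume that $G_j\to f$ uniformly on $O$.

Let $A=D_{\rho_0/2}$. Suppose that $x\in S+\tau$, $|\tau|\le\frac1{10}$, and $f(x)\in\{a\}\times D_r$ with $a\in A$. Since $L$ moves points by at most $r/2$, we have $|\Psi_j(R(x))|\le3r$ for large $j$. By Lemma \ref{position}(i), $x$ lies on a bottom face and $R(x)=(\xi,\pm|\xi|\ee)$. If $\xi=0$, then $f(x)=0$. Otherwise, for large $j$, the first component of $G_j(x)$ arises from $\xi$ by following the flow of $X_j$ for a bounded time. These points converge to $a$, and $X_j\to0$ uniformly on $D_{\rho_0}$. In both cases $\xi=a$. Hence $x\in\mathcal B_2$ and $f(x)=(a,0)$.

This proves (a) of Theorem \ref{obstruction}, and it shows that $f(\Sph)$ misses $A\times\partial D_r$. Let $V$ be a small neighbourhood of the latter set. For large $j$, Lemma \ref{position}(ii) gives a bad loop $\mu$ with $R\circ\mu$ close to $\Psi_j^{-1}(\{0\}\times\partial D_r)$. That loop lies in $\{|v|>30\rho\}$, so $\mu$ lies outside $\mathcal B_2$. Since $L$ fixes the circle $\{0\}\times\partial D_r$, the loop $f\circ\mu$ is as close to this circle as we wish. This proves (b). Theorem \ref{obstruction} applies, and it remains to rescale.
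\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Otherwise there are homeomorphisms $g_k$ and numbers $\Lambda_k\to\infty$ with
$$
\int_B\bigl(|Dg_k|^p+\Lambda_k|g_k-f|^p\bigr)\le\int_B|Df|^p+\frac1k .
$$
Then $g_k\to f$ in $L^p$, $Dg_k\to Df$ weakly in $L^p$, and $\limsup_k\|Dg_k\|_p\le\|Df\|_p$. By uniform convexity, $g_k\to f$ strongly in $W^{1,p}$. This contradicts Theorem \ref{main} or Theorem \ref{four}.
\end{proof}

\end{document}
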